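\documentclass[letterpaper,11pt]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amsfonts}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\eps{\varepsilon}
\def\trace{\operatorname{tr}}
\def\diag{\operatorname{diag}}
\def\Id{\operatorname{Id}}
\def\HS{{\mathrm{HS}}}

\title{An $\Omega(\sqrt{\varepsilon}\,n\log n)$ Lower Bound for Computing an
$\varepsilon$-Copy of the Fourier Transform Over 2x2 Unitary Gates Using
Singular Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ailon proved in 2013 that an in-place circuit of $2\times 2$ unitary gates needs
$\Omega(n\log n)$ gates to compute the normalized Fourier transform $F$. His
entropy argument weakens quickly if the circuit only has to deliver $\eps F$,
although this carries the same information. Its best known refinement gives
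$\Omega(\eps n\log n)$, and Ailon and Yehuda asked in 2016 for a better
dependence on $\eps$. We prove a lower bound of $\Omega(\sqrt\eps\,n\log n)$ for
all $0<\eps\le 1$. It allows unlimited extra memory, arbitrary garbage and a
constant relative error, and it holds for every unitary matrix with small
entries. For $1/\log n\ll\eps\ll1$ it exceeds both the entropy bound and the
recently announced $\Omega(n\sqrt{\log n})$ bound for general linear circuits.
The same method shows that approximating any such matrix in Morgenstern's
bounded coefficient model takes $\Omega(n\log\log n)$ steps. Instead of following
a potential from gate to gate, we study the small singular values of one sparse
matrix that describes the whole circuit.
\end{abstract}

\section{Introduction}

The normalized Fourier transform of order $n$ is a unitary matrix $F$ whose
entries have modulus $n^{-1/2}$. When $n$ is a power of two, the FFT
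\cite{CT} applies it using $O(n\log n)$ unitary operations on pairs of
coordinates. Morgenstern \cite{Mor} proved that a linear algorithm with bounded
constants needs $\Omega(n\log n)$ steps for $\sqrt n F$. His argument measures
the determinant of the output, and gives nothing for $F$ itself. Ailon
\cite{A13} replaced the determinant by an entropy, and showed that writing $F$
as a product of $2\times2$ unitary gates takes at least $\frac12 n\log_2 n$
gates. For the Walsh--Hadamard transform this count is attained, so later work
has aimed at relaxing the assumptions. In particular,
$\Omega(R^{-1}n\log n)$ gates are needed if all intermediate matrices have
condition number at most $R$ \cite{A16}.

Even with unitary gates, the theorem of \cite{A13} is very sensitive to scale. A
circuit that outputs $\eps Fx$ has done all but $n$ multiplications of the work
of computing $Fx$, so one expects it to be large. The standard test case
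\cite{AY,A19} is the unitary matrix
\begin{equation}\label{Xalpha}
X_\alpha=\begin{pmatrix}(\cos\alpha)\Id&(\sin\alpha)F\\
-(\sin\alpha)F^*&(\cos\alpha)\Id\end{pmatrix},\qquad 0<\alpha\le\pi/2\ .
\end{equation}
The entropy of $X_\alpha$ gives only $\Omega(\alpha^2n\log n)$ gates. Ailon and
Yehuda \cite{AY} obtained $\Omega(\alpha n\log n)$ by preconditioning the
entropy, and named the improvement of this bound as their main open problem. It
is also the subject of \cite{A19}, where $\Omega((n\log n)/\log(1/\alpha))$ is
conjectured. (A bound of the conjectured form is proved in \cite{AY} for
$\Id+\eps F$ with $F$ real symmetric, under condition number $1+O(\eps)$. That
proof exploits the failure of the target to be unitary, and its authors explain
that it does not extend to the present case.)

The picture for general linear circuits changed in 2026. With unrestricted
constants, the Fourier transform can be computed in $o(n\log n)$ operations
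\cite{OAI}. Further OpenAI preprints, which we know through the account of Tomar
\cite[Sections 1.1 and 2.2]{Tom}, announce an upper bound of
$n(\log n)^{1/2+o(1)}$ and a lower bound of $\Omega(n\sqrt{\log n})$ for
character tables of abelian groups. Granting the latter, the best lower bound
for $X_\alpha$ that we are aware of is
$$ \Omega\left(n\cdot\max\left\{\alpha\log n,\ \sqrt{\log n}\right\}\right)\ .$$

Here we prove the bound $\Omega(\sqrt\alpha\,n\log n)$. This is asymptotically
larger whenever $\alpha\to0$ and $\alpha\log n\to\infty$. At
$\alpha=(\log n)^{-1/2}$, for example, it raises $n(\log n)^{1/2}$ to
$n(\log n)^{3/4}$. It follows from a theorem on any circuit that contains an
approximate $\eps$-copy of $F$, whose case $\eps=1$ recovers \cite{A13} up to the
constant factor. We do not reach the conjectured logarithmic dependence. None of
the results of 2026 is used in our proofs.

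The idea is to write the equations of all the gates as one sparse matrix. An
$\eps$-copy of $F$ gives this matrix about $n$ singular values of order
$\eps n/m$, where $m$ is the number of gates, and the associated singular
vectors display $F$. Because the gates do not amplify and the circuit has no
cycles, only $O(m\delta)$ other singular values lie below any $\delta$. A
polynomial of degree $O(k)$ can therefore isolate the copy of $F$, with a signal
of size $\eps n^2/m$ and an error of size $m/k^2$. If $k$ is a small multiple of
$\log n$, the result is still a sparse matrix, and cannot resemble $F$. So the
error must be as large as the signal, which is the desired bound.

The tools are borrowed from other areas. The sparse matrix is a scaled system
matrix in the sense of Rosenbrock \cite{Ros}. Applying odd polynomials to
singular values is familiar from quantum algorithms \cite{GSLW}, and our
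polynomial is built from Jackson's kernel. Playing sparse matrices against
Fourier matrices under a bound on the entries is a theme of spectral rigidity
arguments \cite{Lok}. Estimate (\ref{weak}) below is a finite dimensional form
of classical bounds for dissipative Volterra operators \cite{GK}, and counting
small singular values by a determinant is the key step of L\"uck's approximation
theorem \cite{Luck}.

\section{The Unitary Layered Circuit with Extra Memory}\label{sec:unitary}

Logarithms are in base $2$. We write $\|\cdot\|$ for the Euclidean norm and the
spectral norm, and $\|\cdot\|_\HS$ for the Hilbert--Schmidt (Frobenius) norm.
Singular values $\sigma_1\le\sigma_2\le\cdots$ are listed in \emph{increasing}
order. Call an $n\times n$ unitary matrix \emph{flat} if its entries have modulus
at most $n^{-1/4}$. Normalized Fourier and Hadamard matrices are flat, and from
now on $F$ may be any flat matrix.

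A layered circuit works on $N\ge n$ registers, each holding a complex number.
For $i=1,\dots,m$, gate $i$ picks two registers and multiplies their contents by
a matrix $A_i\in\C^{2\times2}$. A list of $n$ distinct registers is designated as
the input, and the other registers start at $0$. A second list of $n$ distinct
registers, which may overlap the first, is read as the output, and the rest is
discarded. The circuit \emph{computes} the $n\times n$ matrix $M$ that maps the
input to the output. We call the circuit \emph{passive} if $\|A_i\|\le1$ for all
$i$. Circuits of unitary gates are passive, and the model of \cite{A13} is the
case of unitary gates with $N=n$.

\begin{thm}\label{main}
Let $n\ge16$ and $0<\eps\le1$. Let $F$ be flat, and let $S$ be diagonal with
$\|S\|\le1$. If a passive layered circuit with $m$ gates computes a matrix $M$
such that
$$ \|M-S-\eps F\|_\HS\le\tfrac1{20}\|\eps F\|_\HS\ ,$$
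then $m\ge10^{-6}\sqrt\eps\,n\log n$.
\end{thm}

\begin{proof}
Write $M-S=\eps(F+E)$, so that $\|E\|_\HS^2\le n/400$. If no gate touches some
output register, then the corresponding row of $M-S$ has at most two nonzero
entries, and that row of $E$ has squared norm at least $1-2n^{-1/2}\ge1/2$. There
are thus at most $n/200$ such registers, and $m\ge0.49n$. This proves the theorem
for $n<2^{32}$, so assume $n\ge2^{32}$. Deleting the untouched registers that
are neither inputs nor outputs, we may also assume $N\le2m+2n$.

\medskip\noindent\emph{Step 1: The circuit as a linear system.}
Give each register an initial wire, and let each gate consume the current wires
of its two registers and create two new ones. The number of wires is $q=N+2m$,
and
\begin{equation}\label{qm} n\le q\le9m\ .\end{equation}
Number the wires in order of creation. Let $T\in\C^{q\times q}$ contain $A_i$ in
the rows of the wires created by gate $i$ and the columns of the wires it
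consumes, for every $i$, and zeros elsewhere. Let $C\in\C^{q\times n}$ place the
input on the initial wires of the input registers, and let $B\in\C^{n\times q}$
read the last wires of the output registers. On input $x$, the vector $v$ of wire
values satisfies $v=Tv+Cx$. Hence
$$ M=BW^{-1}C\ ,\qquad\text{where } W=\Id-T\ .$$
Steps 2 and 3 use neither the bound on $E$ nor any property of the circuit
other than the following.
\begin{itemize}
\item[$(*)$] $T$ is strictly lower triangular. Each of its rows and columns has
at most two nonzero entries, of modulus at most $1$. The columns of $C$ are
distinct standard basis vectors, and so are the rows of $B$.
\end{itemize}

\noindent\emph{Step 2: The copy of $F$ gives approximate eigenvectors.}
For a parameter $0<\beta\le1$, to be chosen later, put
$$ \lambda=\frac{\beta^2\eps}4\ ,\qquad
K=\frac14\begin{pmatrix}W&-\beta C\\ \beta B&-\beta^2S\end{pmatrix},\qquad
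H=\begin{pmatrix}0&K^*\\K&0\end{pmatrix}.$$
Each row and column of $K$ has at most four nonzero entries, of modulus at most
$1/4$. So the Hermitian matrix $H$ has norm at most $1$. Its eigenvalues are the
numbers $\pm\sigma_j(K)$.

Let $J:\C^n\to\C^{q+n}$ be the inclusion $x\mapsto(0,x)$. Direct multiplication
shows that for all $x,y\in\C^n$,
\begin{equation}\label{KK}
K\begin{pmatrix}\beta W^{-1}Cx\\x\end{pmatrix}=\lambda J(F+E)x\ ,\qquad
K^*\begin{pmatrix}-\beta(BW^{-1})^*y\\y\end{pmatrix}=\lambda J(F+E)^*y\ .
\end{equation}
Define three vectors in $\C^q\oplus\C^n\oplus\C^q\oplus\C^n$ by
\begin{align*}
\psi_x&=\tfrac1{\sqrt2}\,(0,\ x,\ 0,\ Fx)\ ,\\
e_x&=\tfrac\beta{\sqrt2}\,(W^{-1}Cx,\ 0,\ -(BW^{-1})^*Fx,\ 0)\ ,\\
f_x&=\tfrac1{\sqrt2}\,(0,\ E^*Fx,\ 0,\ Ex)\ .
\end{align*}
Taking $y=Fx$ in (\ref{KK}) gives $H(\psi_x+e_x)=\lambda(\psi_x+f_x)$. Let
$(u_i)$ be an orthonormal eigenbasis of $H$, with eigenvalues $t_i\in[-1,1]$.
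Then
$$(t_i-\lambda)\,u_i^*\psi_x=\lambda\,u_i^*f_x-t_i\,u_i^*e_x\ .$$
Apply Cauchy--Schwarz to the right hand side, divide by $t_i^2+\lambda^2$, and
sum over $i$. This gives
\begin{equation}\label{near}
\sum_i d(t_i)\,|u_i^*\psi_x|^2\le\|e_x\|^2+\|f_x\|^2\ ,\qquad\text{where }
d(t)=\frac{(t-\lambda)^2}{t^2+\lambda^2}\ .
\end{equation}
From now on, $\sum_x$ is a sum over an arbitrary fixed orthonormal basis of
$\C^n$. Put $w_i=\sum_x|u_i^*\psi_x|^2$. The corresponding vectors $\psi_x$ are
orthonormal and $F$ is unitary, so
\begin{equation}\label{weights}
0\le w_i\le1\ ,\qquad\sum_iw_i=n\ ,\qquad\sum_x\|f_x\|^2=\|E\|_\HS^2\ .
\end{equation}

\medskip\noindent\emph{Step 3: Polynomials of low degree do not see $F$.}
For a real function $p$ on $[-1,1]$, let
$$ \Psi(p)=\sum_iw_i\,p(t_i)=\sum_x\psi_x^*\,p(H)\,\psi_x\ .$$
We claim that if $p$ is an odd polynomial of degree $D\le\frac18\log n-1$, then
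\begin{equation}\label{sparse}
|\Psi(p)|\le n^{7/8}\max_{[-1,1]}|p|\ .
\end{equation}
We may assume that the maximum is $1$. Since $p$ is odd, $p(H)$ has the form
$\left(\begin{smallmatrix}0&P^*\\P&0\end{smallmatrix}\right)$ with $\|P\|\le1$,
and therefore $\Psi(p)=\operatorname{Re}\trace(F^*J^*PJ)$. A row of $H^j$ has at
most $4^j$ nonzero entries, so a row of $J^*PJ$ has at most $4^{D+1}$. Such a
row has Euclidean norm at most $1$, so the moduli of its entries add up to at
most $2^{D+1}\le n^{1/8}$. By flatness,
$|\Psi(p)|\le n\cdot n^{1/8}\cdot n^{-1/4}$, which is (\ref{sparse}).

\medskip\noindent\emph{Step 4: Two consequences of passivity.}
After permuting its rows and its columns, $T$ is the direct sum of the $A_i$ and
a zero block. Hence $\|T\|\le1$. The rows of $T$ at initial wires vanish, as do
its columns at last wires. In the positive semidefinite order we therefore have
$$ CC^*\preceq\Id-TT^*=W+W^*-WW^*\ ,\qquad B^*B\preceq\Id-T^*T=W+W^*-W^*W\ .$$
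It follows that both $(W^{-1}C)(W^{-1}C)^*$ and $(BW^{-1})^*(BW^{-1})$ are at
most $W^{-1}+(W^{-1})^*-\Id$. This matrix has trace $q$, because $W^{-1}$ is
triangular with unit diagonal. Thus
\begin{equation}\label{energy}
\sum_x\|e_x\|^2=\frac{\beta^2}2\left(\|W^{-1}C\|_\HS^2+\|BW^{-1}\|_\HS^2\right)
\le\beta^2q\ .
\end{equation}

Next, $W+W^*\succeq0$, so $(W+t\Id)^*(W+t\Id)\succeq W^*W+t^2\Id$ for $t>0$. Take
determinants, and use $\det(W+t\Id)=(1+t)^q$ and $\prod_i\sigma_i(W)=\det W=1$:
$$ \prod_{i=1}^q\left(1+\frac{t^2}{\sigma_i(W)^2}\right)\le(1+t)^{2q}
\le\exp(2qt)\ .$$
For $t=\sigma_j(W)$, the first $j$ factors are each at least $2$. Since
$\frac12\ln2>\frac13$, we obtain
\begin{equation}\label{weak}
\sigma_j(W)\ge\frac j{3q}\qquad(1\le j\le q)\ .
\end{equation}

We transfer this to $s_j:=\sigma_j(K)$ by the min-max principle, which says that
$s_j$ is the least norm of a restriction of $K$ to a $j$-dimensional subspace. A
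subspace of dimension $n+j$ meets $\C^q\oplus0$ in dimension at least $j$, and
$\|K(v,0)\|\ge\|Wv\|/4$. Hence
\begin{equation}\label{high}
s_{n+j}\ge\frac j{12q}\qquad(1\le j\le q)\ .
\end{equation}
In the other direction, the map $x\mapsto(\beta W^{-1}Cx,x)$ does not decrease
norms. So the first identity of (\ref{KK}) gives $s_j\le\lambda\sigma_j(F+E)$ for
$j\le n$, and
\begin{equation}\label{low}
\Big(\sum_{j\le n}s_j^2\Big)^{1/2}\le\lambda\|F+E\|_\HS\le1.05\,\lambda\sqrt n\ .
\end{equation}

\medskip\noindent\emph{Step 5: Choosing the polynomial.}
Let $k$ be the largest odd integer not exceeding $\frac1{32}\log n$. Then
$k\ge\frac1{96}\log n$. Choose $\beta$ so that
$$ \lambda=\min\left\{\frac{\eps n}{1600q},\ \frac1{4k}\right\}\ .$$
Then $\beta^2\le n/(400q)<1$, and (\ref{near}), (\ref{weights}) and
(\ref{energy}) give $\sum_iw_id(t_i)\le n/200$. We have $d(t)\ge1$ for $t\le0$,
and $d(t)\ge1/5$ outside $[\lambda/2,2\lambda]$. Consequently
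\begin{equation}\label{mass}
\sum_{t_i\le0}w_i\le\frac n{200}\ ,\qquad
\sum_{\lambda/2\le t_i\le2\lambda}w_i\ge\frac{39}{40}\,n\ .
\end{equation}

As $k$ is odd, $\sin(k\arcsin t)$ is an odd polynomial of degree $k$ (a Chebyshev
polynomial, up to sign). Hence
$$ p(t)=t\left(\frac{\sin(k\arcsin t)}{kt}\right)^4 $$
is an odd polynomial of degree $4k-3$. From
$|\sin k\theta|\le\min\{1,k|\sin\theta|\}$ we get
\begin{equation}\label{pupper}
0\le p(t)\le\min\{t,\ k^{-4}t^{-3}\}\le k^{-1}\min\{1,\ (kt)^{-3}\}
\qquad(0<t\le1)\ .
\end{equation}
If $0\le t\le1/(2k)$, then $kt\le k\arcsin t\le\pi/4$. So
$\sin(k\arcsin t)\ge\sin(kt)\ge\frac{23}{24}kt$, and $p(t)\ge\frac45t$.

We bound $\Psi(p)$ from below in three parts. The positive eigenvalues all
contribute nonnegative terms. Since $2\lambda\le1/(2k)$, (\ref{mass}) shows that
their total is at least
$$ \frac{39}{40}\,n\cdot\frac45\cdot\frac\lambda2=0.39\,\lambda n\ .$$
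Let $w_j^-$ be the weight of the eigenvalue $-s_j$. By $p(t)\le t$,
Cauchy--Schwarz, $(w_j^-)^2\le w_j^-$, (\ref{low}) and (\ref{mass}), the
eigenvalues $-s_1,\dots,-s_n$ subtract at most
$$ \sum_{j\le n}s_jw_j^-\le1.05\,\lambda\sqrt n\cdot\sqrt{n/200}
\le0.08\,\lambda n\ .$$
By $w_j^-\le1$, (\ref{high}) and (\ref{pupper}), the remaining negative
eigenvalues subtract at most
$$ \frac1k\sum_{j\ge1}\min\left\{1,\Big(\frac{12q}{kj}\Big)^3\right\}
\le\frac1k\int_0^\infty\min\left\{1,\Big(\frac{12q}{kz}\Big)^3\right\}dz
=\frac{18q}{k^2}\ .$$
Altogether, $\Psi(p)\ge0.3\,\lambda n-18q/k^2$.

On the other hand, (\ref{sparse}) applies to $p$, and $k^2\le2^{4k}\le n^{1/8}$.
So $\Psi(p)\le n^{7/8}\le n/k^2\le q/k^2$. Comparing the two bounds,
$$ \lambda n\le64\,q/k^2\ .$$
If $\lambda=1/(4k)$, this says $q\ge nk/256$. Otherwise it says
$q^2\ge\eps n^2k^2/320^2$. In both cases $q\ge\sqrt\eps\,nk/320$, and by
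(\ref{qm}),
$$ m\ge\frac{\sqrt\eps\,n\log n}{9\cdot320\cdot96}
\ge10^{-6}\sqrt\eps\,n\log n\ .$$
This completes the proof.
\end{proof}

\begin{cor}
For $n\ge8$, any product of $2\times2$ unitary gates that equals the matrix
$X_\alpha$ of (\ref{Xalpha}) has $\Omega(\sqrt\alpha\,n\log n)$ factors,
uniformly in $\alpha$. The same holds with extra memory.
\end{cor}

\begin{proof}
Write $X_\alpha=(\cos\alpha)\Id+(\sin\alpha)G$. The matrix $G$ is unitary of
order $2n$, with entries of modulus at most $n^{-1/2}\le(2n)^{-1/4}$. Apply
Theorem~\ref{main} to $G$, with $S=(\cos\alpha)\Id$ and
$\eps=\sin\alpha\ge2\alpha/\pi$.
\end{proof}

The same argument gives $\Omega(\sqrt\eps\,n\log n)$ for the matrix
$(\Id+\eps F)/\sqrt{1+\eps^2}$ of \cite{AY}, whenever $0<\eps\le1$ and $F$ is
flat, real and skew-symmetric.

Theorem~\ref{main} also bounds the cost of $F$ itself when the gates are
arbitrary. Consider the paths that lead from an input to an output, crossing
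each gate they meet from either of its consumed wires to either of its created
wires. The \emph{gain} $\Gamma$ of the circuit is the largest product of the
norms $\|A_i\|$ along such a path. Unitary circuits have gain $1$. The next
corollary says that beating the FFT by a factor of $b$ requires gain
$\Omega(b^2)$. (Gain is a different measure from the condition number $R$, and we
do not claim a better dependence on $R$ than that of \cite{A16}.)

\begin{cor}
Let $n\ge16$. If a layered circuit with $m$ arbitrary $2\times2$ gates and gain
$\Gamma$ computes a flat matrix $F$, then $m=\Omega(\Gamma^{-1/2}n\log n)$.
\end{cor}

\begin{proof}
Label the initial wires by $g=1$ for inputs and $g=0$ otherwise. If gate $i$
consumes wires labeled $g_1,g_2$, label both of its new wires by
$g'=\|A_i\|\max\{g_1,g_2\}$. Replace $A_i$ by $A_i\diag(g_1,g_2)/g'$, or by $0$
if $g'=0$. The new circuit is passive, and by induction the old value of each
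wire is its label times its new value. The label $g$ of an output is at most
$\Gamma$, so $n$ further passive gates, multiplying each output by $g/\Gamma$,
produce $F/\Gamma$. In particular $\Gamma\ge1$. Theorem~\ref{main} now gives
$m+n\ge10^{-6}\,\Gamma^{-1/2}n\log n$. Finally $n\le2m$, because the original
circuit touches every output.
\end{proof}

In Theorem~\ref{main}, closeness to $\eps F$ cannot be weakened to correlation
with $F$. Let $F$ be the Walsh--Hadamard matrix, and let $1/\eps\le n$ be a power
of two. Apply the transform of order $\eps n$ to the first $\eps n$ inputs, and
spread each result evenly over $1/\eps$ registers, using fresh ones. This takes
at most $\frac12\eps n\log n+n$ unitary gates. The computed matrix $M$ agrees
with $F$ on the first $\eps n$ columns and vanishes on the others, so
$\trace(F^*M)=\eps n$, just as for $\eps F$. An argument that sees only this
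correlation therefore cannot improve on linear dependence on $\eps$.

\section{The Bounded Coefficient Circuit}

We now turn to the question that motivated \cite{A13}, the cost of the normalized
transform in Morgenstern's model. Here each step forms $af+bg$, where $f,g$ are
inputs or earlier results and $|a|,|b|\le1$. Results may be reused freely, and
nothing is assumed about gain or condition number. (Additive constants do not
affect the linear part of the output, so we set them to $0$.)

For exact computation of a Fourier matrix, the next theorem is weaker than the
announced $\Omega(n\sqrt{\log n})$ bound. As described in \cite{Tom}, that bound
relies on group or Kronecker structure, and tolerates errors that are sparse or
of low rank. The theorem below needs no such structure, so it covers every
normalized Hadamard matrix, and its error may be dense and of full rank.

\begin{thm}
If $F$ is flat, and an algorithm with $m$ steps and constants of modulus at most
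$1$ computes a matrix $M$ with $\|M-F\|_\HS\le\frac12\|F\|_\HS$, then
$m=\Omega(n\log\log n)$.
\end{thm}

\begin{proof}
Assume that $n$ is large. Create one wire for each input and each step. For each
of these values, create also a chain of copies, one for each of its uses as an
operand or as an output, in which each copy is fed by the previous one with
coefficient $1$. This gives $q=3m+2n$ wires, each of which is fed by at most two
wires and feeds at most two. Listing them in topological order, we obtain
$M=BW^{-1}C$ with $W=\Id-T$, where $T,B,C$ satisfy $(*)$. So Steps 2 and 3 of the
proof of Theorem~\ref{main} apply, with $\eps=1$, $S=0$ and $E=M-F$. We take
$$ D=\lfloor\tfrac18\log n\rfloor-1\ ,\qquad\lambda=48/D\ ,\qquad
\beta=2\sqrt\lambda\ ,\qquad\delta=10\beta<1\ .$$

Let $r$ be the number of singular values of $W$ below $\delta$. Since $\det W=1$
and $\|W\|\le3$, we have $1\le\delta^r3^q$, that is,
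$q\ge r\log(1/\delta)/\log3$. As $\log(1/\delta)=\frac12\log\log n-O(1)$, it is
enough to show that $r\ge n/20$.

Suppose that $r<n/20$. Let $V$ be the space of all $x\in\C^n$ such that $Cx$ is
orthogonal to the left singular vectors of $W$ that belong to these $r$ values,
and $B^*Fx$ is orthogonal to the right ones. Then $V$ has codimension at most
$2r<n/10$, and $\|e_x\|\le\beta/\delta=1/10$ for every unit vector $x\in V$.
Extend an orthonormal basis of $V$ to one of $\C^n$. Using (\ref{near}) for the
basis vectors in $V$, and $d\le2$ for the others, we get
$$ \Psi(d)\le\frac n{100}+\|E\|_\HS^2+\frac{2n}{10}\le0.46\,n\ .$$
Hence the function $h(t)=1-d(t)=2\lambda t/(t^2+\lambda^2)$ satisfies
$\Psi(h)\ge0.54\,n$. It is odd, bounded by $1$ in modulus, and
$(2/\lambda)$-Lipschitz.

Jackson's theorem \cite[Chapter 1]{Riv} states that a real $\Lambda$-Lipschitz
function on $[-1,1]$ is within uniform distance $6\Lambda/D$ of a real polynomial
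of degree at most $D$. For $h$ this distance is $1/4$. Passing to the odd part
$p$ of the polynomial does not increase it. Thus $|p|\le5/4$ on $[-1,1]$ and
$\Psi(p)\ge0.29\,n$. For large $n$ this contradicts (\ref{sparse}).
\end{proof}

\end{document}
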